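\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}

\title[Semilinear damped wave equations]{The range of critical exponents for the semilinear
wave equation with space-time dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask which numbers can be the critical exponent of
$u_{tt}-\Delta u+c(t,x)u_t=|u|^p$ in dimension $n\ge 2$.
For the standard coefficients, damping lowers the Strauss exponent or leaves it unchanged,
according to its size. We show that this picture fails for general $c(t,x)$.
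Every number strictly between $1$ and the Sobolev exponent $(n+2)/(n-2)$
is the critical exponent for a smooth damping which is comparable to $(1+t)^{-1}$
and satisfies scale-invariant bounds on all derivatives.
If these bounds are relaxed by an arbitrarily slowly growing factor,
a single positive damping produces small data blow-up for all powers below the Sobolev exponent.
In both statements the Sobolev exponent itself cannot be included.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
u_{tt}-\Delta u+c(t,x)u_t=|u|^p,\quad (t,x)\in(0,\infty)\times\R^n,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),\quad x\in\R^n,
\end{cases}
\end{equation}
where $n\ge2$ and $u$ is real-valued. By a \emph{damping} we mean a smooth function $c\ge0$
such that $c$ and $\nabla c$ are bounded on $[0,T]\times\R^n$ for every $T$.
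The data are taken from one of the spaces
$$
X_R:=\{V=(v_0,v_1)\in H^1(\R^n)\times L^2(\R^n);\ V=0\ \mbox{for}\ |x|>R\},
$$
with the norm $\|V\|_E:=(\|\nabla v_0\|_{L^2}^2+\|v_1\|_{L^2}^2)^{1/2}$.
The power lies in the range where \eqref{eq} is locally well-posed in the energy space:
\begin{equation}\label{range}
1<p\le p_E:=\frac{n+2}{n-2}\quad(n\ge3),\qquad 1<p<p_E:=\infty\quad(n=2).
\end{equation}
We say that \emph{small data global existence} holds if, for each $R$,
all sufficiently small data in $X_R$ give global solutions.
A number $p_c$ is the \emph{critical exponent} if, within \eqref{range},
this holds for $p>p_c$ and fails for $p\le p_c$.
The question we address is how far $p_c$ is determined by the size of $c$.

For $c=0$ the critical exponent is the Strauss exponent $p_w(n)$, the number $p>1$ with
$(n-1)p^2=(n+1)p+2$ (see \cite{J,Si,GLS} and the references there).

For the linear equation, the works of Matsumura \cite{M}, Mochizuki \cite{Mo} and
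Wirth \cite{Wi} led to a classification of dampings by their decay rate.
A coefficient which decays more slowly than order $-1$ is effective, and solutions diffuse.
If it decays faster, solutions are asymptotically free.
Order $-1$ is the scale-invariant threshold.

The semilinear theory has followed this classification, mostly for the model
\begin{equation}\label{model}
c(t,x)=a_0\langle x\rangle^{-\alpha}(1+t)^{-\beta},\qquad\langle x\rangle=(1+|x|^2)^{1/2}.
\end{equation}
For constant damping, Todorova and Yordanov \cite{TY} and Zhang \cite{Z}
found the Fujita exponent $1+2/n$.
Lin, Nishihara and Zhai \cite{LNZ} obtained the same exponent for $\alpha=0$, $|\beta|<1$,
and Ikehata, Todorova and Yordanov \cite{ITY} obtained $1+2/(n-\alpha)$ for $\beta=0$, $0\le\alpha<1$.
Wakasugi \cite{W1} allowed dependence on both variables.
He proved global existence for $p>1+2/(n-\alpha)$ when $\alpha,\beta\ge0$ and $\alpha+\beta<1$,
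and asked whether this exponent is critical.
For rapidly decaying $c(x)$ the Strauss exponent reappears; see
Lai, Liu, Tu and Wang \cite{LLTW}, Ikeda, Tu and Wang \cite{ITW} and, for existence when $n=3$,
Adamson, Metcalfe and Wang \cite{AMW1}.

In the scale-invariant case the constant in front matters.
For $c=\mu/(1+t)$ the exponent is $1+2/n$ if $\mu\ge n+2$
(D'Abbicco \cite{D}, Wakasugi \cite{W2}), while the shifted exponent $p_w(n+\mu)$
appears for smaller $\mu$ (D'Abbicco, Lucente and Reissig \cite{DLR}, Ikeda and Sobajima \cite{IS}).
For $c=\mu/(1+|x|)$, $n=3$ and $\mu\le1/7$, global existence above $p_w(3+\mu)$
was recently proved in \cite{AMW2}.
Nishihara, Sobajima and Wakasugi \cite{NSW} summarized the expected behavior for \eqref{model}
in a conjecture: a Fujita type exponent for $\alpha+\beta<1$,
an exponent depending on $a_0$ for $\alpha+\beta=1$, and $p_w(n)$ for $\alpha+\beta>1$.

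In all the theorems just quoted the exponent is at most $p_w(n)$.
Since damping only removes energy, one might expect this for every reasonable $c\ge0$.
One might also expect the Fujita exponent whenever $c$ lies between two large multiples of $(1+t)^{-1}$.
We show that both expectations are false, even in the class
\begin{equation}\label{class}
c(t,x)\ge\frac{\mu}{1+t},\qquad
|\nabla_{t,x}^jc(t,x)|\le C_j(1+t)^{-1-j}\quad(j=0,1,2,\ldots).
\end{equation}

To state the results, we put
\begin{equation}\label{sigma}
\sigma=\sigma(p):=\frac{2}{p-1}-\frac{n-2}{2}.
\end{equation}
We call a linear subspace $\cN$ of $\bigcup_RX_R$ \emph{thin} if $\cN\cap X_R$ is closed and
nowhere dense in $X_R$ for all large $R$. In particular, there are $C_0^\infty$ data outside $\cN$.

\begin{theorem}\label{thm1}
Let $n\ge2$, $\mu>0$ and $1<p_*<p_E$.
Then there is a damping $c$ satisfying \eqref{class} whose critical exponent is $p_*$.
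More precisely:

{\rm(i)} If $p>p_*$ satisfies \eqref{range} and $R>0$, then all sufficiently small data in $X_R$
give global solutions, and for every $\delta>0$
$$
\|(u,u_t)(t)\|_E\le C_\delta(1+t)^{-\sigma(p_*)+\delta}\|(u_0,u_1)\|_E.
$$

{\rm(ii)} There is a thin subspace $\cN$ with the following property.
If $1<p\le p_*$ and $V\notin\cN$, then there are real numbers $\varepsilon_j\to0$ such that
the solutions with data $\varepsilon_jV$ blow up in finite time.
\end{theorem}

\begin{theorem}\label{thm2}
Let $n\ge2$, $\mu>0$, and let $\omega(t)\ge1$ tend to infinity as $t\to\infty$.
Then there are a damping $c$ with
\begin{equation}\label{class2}
c(t,x)\ge\frac{\mu}{1+t},\qquad
|\nabla_{t,x}^jc(t,x)|\le C_j\,\omega(t)(1+t)^{-1-j}\quad(j=0,1,2,\ldots)
\end{equation}
and a thin subspace $\cN$ such that the conclusion of Theorem \ref{thm1} {\rm(ii)}
holds for every $1<p<p_E$.
\end{theorem}

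The next result shows that $p=p_E$ cannot be included in Theorem \ref{thm2},
and that the factor $\omega$ cannot be dropped.

\begin{theorem}\label{thm3}
{\rm(i)} If $n\ge3$ and $p=p_E$, small data global existence holds for every damping.

{\rm(ii)} If $n\ge2$ and $c$ satisfies \eqref{class}, there is $p_0<p_E$ such that
small data global existence holds for all $p>p_0$ in the range \eqref{range}.
\end{theorem}

Thus, for each $\mu>0$, the critical exponents $p_c>1$ which occur in the class \eqref{class}
form exactly the interval $(1,p_E)$.
For $n=3$ this is $(1,5)$, whereas the Fujita and Strauss exponents are $5/3$ and $1+\sqrt2$.

\begin{remark}
We obtain blow-up along a sequence of amplitudes, which is what the above definition of $p_c$ requires.
We do not prove it for every small amplitude.
Our dampings are specially constructed, and the constants $C_j$ are large.
The theorems do not decide the conjectures of \cite{W1,NSW} for the particular coefficient \eqref{model}.
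\end{remark}

Theorem \ref{thm2} applies below any of the effective coefficients of \cite{W1}.

\begin{corollary}\label{cor}
Let $n\ge2$, $a_0>0$, $\alpha,\beta\ge0$ and $\alpha+\beta<1$. Then there is a damping with
$$
0<c(t,x)\le a_0\langle x\rangle^{-\alpha}(1+t)^{-\beta}
$$
such that, for every $1<p<p_E$, there are arbitrarily small multiples of
fixed $C_0^\infty$ data whose solutions blow up in finite time.
\end{corollary}

The mechanism is a transfer of energy to low frequencies.
A wave of unit energy whose width and wavelength are both $t$ has size $t^{1-n/2}$.
This exceeds the blow-up size $t^{-2/(p-1)}$ exactly when $p<p_E$.
Free waves stay near the light cone and never take this shape.
However, strong friction on a fine lattice of tiny sets acts like a Klein--Gordon mass,
and a Klein--Gordon wave fills the whole interior of the cone.
A short pulse of friction, applied mainly where $u_t<0$, then rectifies this wave.
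In this way the wavelength is multiplied by an arbitrarily large factor,
while the fraction of energy retained stays bounded below.

The appearance of a mass term in finely perforated domains is the ``strange term'' of
Cioranescu and Murat \cite{CM}; see also Rauch and Taylor \cite{RT} and, for the wave equation,
Cioranescu, Donato, Murat and Zuazua \cite{CDMZ}.
Lemma \ref{corrector} below is a smooth version of their oscillating test function.
We also use Kaplan's eigenfunction method \cite{K}, a negative energy criterion in the spirit of
Levine \cite{L}, and the invariant cone argument familiar from Perron--Frobenius theory.
Colombini, Petkov and Rauch \cite{CPR} showed that a positive time-periodic potential
can produce growing waves. There the coefficient supplies energy; here the energy never increases.

\section{Proof of Theorem \ref{thm1}}
We begin with notation. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$, $B_R$ for the open ball
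of radius $R$ about the origin, $X:=X_1$ and $U:=(u,u_t)$.
The solution of the linear equation with data $V$ has the state $S(t)V$ at time $t$.
Every linear propagator with nonnegative damping is a contraction for $\|\cdot\|_E$. The dilation
$$
\Theta_K(v_0,v_1):=(K^{n/2-1}v_0(K\cdot),\,K^{n/2}v_1(K\cdot))
$$
preserves $\|\cdot\|_E$. If $u$ solves \eqref{eq}, then $R^{2/(p-1)}u(t'+Rt,Rx)$ solves \eqref{eq}
with damping $Rc(t'+Rt,Rx)$ and data $R^\sigma\Theta_RU(t')$.
On $(1,p_E)$ the function $\sigma$ is positive and strictly decreasing, and
$$
\kappa:=(p-1)\sigma=\frac{n+2-(n-2)p}{2}
$$
is positive and nonincreasing.

We use the following form of the local theory.

\begin{proposition}\label{local}
Let $c$ be a damping, let $p$ satisfy \eqref{range} and let $V\in X_R$.

{\rm(i)} There is a unique maximal solution $u\in C([0,T_m);H^1)\cap C^1([0,T_m);L^2)$ with data $V$,
which for $n\ge3$ is required to lie in $L^{2(n+1)/(n-2)}_{t,x}$ locally in time.
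It vanishes for $|x|>R+t$, and
\begin{equation}\label{energy}
E(t)+\int_0^t\!\!\int cu_t^2\,dxdt=E(0),\qquad
E:=\frac12\|U\|_E^2-\frac1{p+1}\int|u|^pu\,dx.
\end{equation}
If $p<p_E$, then $T_m<\infty$ implies $\|U(t)\|_E\to\infty$ as $t\to T_m$, and for $t<T_m$
the map $V\mapsto U(t)$ is continuous from $X_R$ to the weak topology of $X_{R+t}$.

{\rm(ii)} Let $T>0$ and let $p_1$ satisfy \eqref{range}. There is a constant $C$, depending only on
$n,T,R,p_1$ and the bounds for $c,\nabla c$ on $[0,T]$, such that
$1<p\le p_1$ and $C\|V\|_E^{p-1}\le1$ imply $T_m>T$ and
$$
\sup_{0\le t\le T}\|U(t)-S(t)V\|_E\le C\|V\|_E^p.
$$
If $p=p_E$ and $T$ is small in terms of $R$ and these bounds, then $C$ depends only on $n$.
\end{proposition}

This follows from the standard contraction argument (see \cite{GV1,GV2,LS}).
We recall the estimates, since we need the uniformity in $p$.
For $n=2$, the energy inequality and $H^1\subset L^{2p}$ suffice.
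For $n\ge3$, put $q=\frac{2(n+1)}{n-1}$ and $r=\frac{2(n+1)}{n-2}$.
The Strichartz estimate for $u_{tt}-\Delta u=g_1+g_2$ reads
$$
\sup_t\|U\|_E+\|u\|_{L^r_{t,x}}+\|u\|_{L^q\dot B^{1/2}_{q,2}}
\le C\big(\|V\|_E+\|g_1\|_{L^1L^2}+\|g_2\|_{L^{q'}\dot B^{1/2}_{q',2}}\big).
$$
The term $g_1=-cu_t$ is absorbed by Gronwall's inequality.
The characterization of Besov norms by differences gives
$$
\||u|^p\|_{L^{q'}\dot B^{1/2}_{q',2}}
\le Cp\,\||u|^{p-1}\|_{L^{(n+1)/2}_{t,x}}\|u\|_{L^q\dot B^{1/2}_{q,2}}.
$$
Since $(p-1)(n+1)/2\le r$ and the support is bounded, the middle norm is at most
$C\|u\|_{L^r}^{p-1}$, uniformly in $p$.
Differences are estimated in $L^q_{t,x}$ by the Strichartz estimate for
$\dot H^{1/2}\times\dot H^{-1/2}$ data.

Blow-up will be detected through the sign of the energy.

\begin{lemma}\label{negative}
Let $1<p<p_E$ and $(1+t)c+(1+t)^2|c_t|\le C\log(2+t)$.
Then every global solution satisfies $E(t)\ge0$ for all $t$.
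\end{lemma}

\begin{proof}
Otherwise $E(t)\le-H<0$ for all large $t$. For such $t$, the quantity $P(t):=\int u_+^{p+1}dx$ satisfies
$P\ge H$ and $\|\nabla u\|^2\le\frac2{p+1}P$.
Take $0\le\chi_0\in C_0^\infty((1,2))$, $\chi_0\not\equiv0$, and put
$\chi(t)=\chi_0(t/T)^{2(p+1)/(p-1)}$ with $T$ large.
We test the equation with $\chi u_+$ and discard the term $\chi(\partial_tu_+)^2$, which has a good sign.
This gives
\begin{align*}
\frac{p-1}{p+1}\int\chi P\,dt&\le\iint\chi(u_+^{p+1}-|\nabla u_+|^2)
\le\frac12\iint u_+^2(\chi''-(c\chi)_t)\\
&\le C\frac{\log T}{T^2}\iint\chi^{2/(p+1)}u_+^2.
\end{align*}
The last integrand is supported in a set of measure $O(T^{n+1})$. By H\"older's inequality,
$$
C^{-1}HT\le\int\chi P\,dt\le CT^{n+1}\Big(\frac{\log T}{T^2}\Big)^{\frac{p+1}{p-1}}
=CT^{1-2\sigma}(\log T)^{\frac{p+1}{p-1}}.
$$
Since $\sigma>0$, this is impossible for large $T$.
\end{proof}

We now construct the pieces of the damping.
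Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $B_3$, and let $Q$ be the positive
eigenfunction, extended by zero, with $\|\nabla Q\|=1$.
Fix $\nu\ge4\mu$ with $\nu^2>4\lambda_1$, and define $\lambda\in(0,\nu/2)$ by $\lambda(\nu-\lambda)=\lambda_1$. Put
$$
\ell(V):=\ell_0\int(v_1+(\nu-\lambda)v_0)Q\,dx,
$$
where $\ell_0>0$ is chosen so that $\ell$ has norm one on $X$.
Let $D(T)$ be the propagator of $u_{tt}-\Delta u+\nu u_t=0$ in $B_3$ with the Dirichlet condition.
Expansion in eigenfunctions gives constants $\tau_*>0$ and $\lambda'>\lambda$ such that
\begin{equation}\label{dirichlet}
\|D(T)V-\tau(T)\ell(V)(Q,-\lambda Q)\|_E\le Ce^{-\lambda'T}\|V\|_E,\qquad\tau(T):=\tau_*e^{-\lambda T}.
\end{equation}

A \emph{profile} on an interval $I\subset[0,\infty)$ is a smooth function $d$ on $I\times\R^n$,
bounded together with all its derivatives, such that
\begin{equation}\label{lower}
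d(t,x)\ge\frac{\mu}{t+1/2}.
\end{equation}
We shall first define coefficients $d_0$ which satisfy \eqref{lower} and are piecewise constant in $t$.
To \emph{smooth} $d_0$ means to replace it by $d=\chi(t)d_0+(1-\chi(t))\nu$, where the cut-off
$0\le\chi\le1$ vanishes near the jumps and the endpoints. This preserves \eqref{lower}, and
$\|d-d_0\|_{L^1L^\infty}$ can be made as small as we like.
By Duhamel's formula, the linear propagators differ in norm by at most this quantity.

The first piece brings all states to the same shape.

\begin{lemma}\label{filter}
For every $\eta>0$ there is $T_0\ge1$ with the following property.
For each $T\ge T_0$ there is a profile $d$ on $[0,T+1]$, equal to $\nu$ near $t=0$, near $t=T+1$
and on $[0,1]\times B_3$, whose linear propagator satisfies
$$
\|S(T+1)V-\tau(T)\ell(V)(Q,0)\|_E\le\eta\tau(T)\|V\|_E\qquad(V\in X).
$$
\end{lemma}

\begin{proof}
Take a smooth $\zeta(x)$ with $\zeta=0$ for $|x|\le3$, $\zeta>0$ for $|x|>3$ and $\zeta=1$ for $|x|\ge4$.
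Let $d_0=\nu+M\zeta$ on $[0,T]$ and $d_0=N\ge\nu$ on $(T,T+1]$.
Denote the propagators over these two intervals by $P_M$ and $G_N$.
By the Fourier transform and dominated convergence,
\begin{equation}\label{freeze}
\|G_N(Q,-\lambda Q)-(Q,0)\|_E\to0\qquad(N\to\infty).
\end{equation}
We claim that, for fixed $T$ and $N$,
\begin{equation}\label{wall}
\limsup_{M\to\infty}\ \sup_{V\in X,\ \|V\|_E\le1}\|G_N(P_M-D(T))V\|_E\le2e^{-N/2}.
\end{equation}

Let $M_j\to\infty$, $\|V_j\|_E\le1$ and $V_j\rightharpoonup V$ in $X$, and let $u_j$ be the corresponding
solutions on $[0,T]$. They have bounded energy and support, and $M_j\iint\zeta(\partial_tu_j)^2\le1$.
A subsequence converges in $C([0,T];L^2)$. The limit vanishes outside $B_3$, so it is the
Dirichlet solution with data $V$.
Since $\partial_t^2u_j$ is bounded in $L^\infty H^{-1}(B_3)$, the velocities converge weakly in $L^2(B_3)$ at each time.
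For $\phi\in C_0^\infty(\{|x|>3\})$ we have
$$
\int\partial_tu_j(T)\phi\,dx
=-\int_0^T\!\!\int\nabla u_j\cdot\nabla\big(\phi\,e^{(\nu+M_j\zeta)(t-T)}\big)dxdt=O(M_j^{-1}).
$$
Hence $Y_j:=(P_{M_j}-D(T))V_j$ tends weakly to zero, and $\|Y_j\|_E\le2$.

Let $y_j$ be the solution with damping $N$ and data $Y_j$.
By Rellich's theorem, $y_j\to0$ in $C([0,1];L^2)$.
The function $z=e^{Nt/2}y_j$ solves $z_{tt}-\Delta z=N^2z/4$.
The energy inequality for the free wave equation therefore gives
$\limsup\|G_NY_j\|_E\le2e^{-N/2}$, which proves \eqref{wall}.

Now choose $T_0$ so that the error in \eqref{dirichlet} is at most $\eta\tau(T)\|V\|_E/4$ for $T\ge T_0$.
Given $T$, choose $N$ and then $M$ so that the errors from \eqref{freeze} and \eqref{wall} obey the same bound.
Finally smooth $d_0$.
\end{proof}

The following function allows friction to imitate a mass. It is here that we need $n\ge2$.

\begin{lemma}\label{corrector}
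For $0<\delta<1$ there is a smooth $\delta\mathbf{Z}^n$-periodic function $w$ such that,
with $\rho:=1+\Delta w$,
$$
\delta/2\le w\le1,\qquad\rho\ge0,\qquad\rho w\le\delta\rho.
$$
The mean values of $\rho$, $|\nabla w|^2$ and $(1-w)^2$ are at most $1$, $1$ and $C\delta^2$, respectively.
Moreover, for compactly supported $v\in H^1$,
\begin{equation}\label{poincare}
\|v\|^2\le\|\nabla v\|^2+\frac2\delta\int\rho v^2dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma\ge0$ be a Green function of the torus $\R^n/\mathbf{Z}^n$.
It is integrable, satisfies $\Delta\Gamma=1$ off the lattice, and tends to $+\infty$ at the lattice points.
Take a smooth convex $\chi$ with $\chi(s)=\delta/2$ for $s\le0$ and $\chi(s)=s$ for $s\ge\delta$. Put
$$
H(x):=1-\delta^2\Gamma(x/\delta),\qquad w:=\chi(H).
$$
Then $w$ is constant near the poles, hence smooth, and $0\le1-w\le\min\{1,\delta^2\Gamma(x/\delta)\}$.
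The function $\rho=1-\chi'(H)+\chi''(H)|\nabla H|^2$ is nonnegative, vanishes where $w>\delta$, and has mean one.
The mean of $|\nabla w|^2$ equals that of $w(1-\rho)$, which is at most one.
Finally, \eqref{poincare} follows from
$$
\int\frac{1-\rho}{w}v^2dx=\int\frac{-\Delta w}{w}v^2dx=\|\nabla v\|^2-\|w\nabla(v/w)\|^2.\qedhere
$$
\end{proof}

The next lemma is the main step. It moves a fixed part of the state $(Q,0)$ from scale $1$ to scale $K$.
From now on we always take
$$
L\in\frac\pi2+2\pi\mathbf{N},\qquad K:=4L+1,\qquad
J_r:=\int_0^L(1+t)^{-n(\frac12-\frac1r)}dt.
$$

\begin{lemma}\label{expand}
There are $\theta\in(0,1/2]$, $C_1\ge1$ and $L_0$, depending only on $n,\mu,\nu$, with the following property.
For $L\ge L_0$ and $1\le T\le L-2$ there is a profile $d$ on $[T+1,2L]$,
equal to $\nu$ near $t=T+1$ and to $\nu/K$ near $t=2L$, for which the following holds.

Let $I=[T+1,T']$ with $T'\le2L$. Let $u\in C(I;H^1)\cap C^1(I;L^2)$ be supported in $B_K$, solve
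$u_{tt}-\Delta u+du_t=g$, and satisfy
$$
\|u(T+1)\|\le\Lambda,\qquad\sup_I\|U\|_E\le\Lambda,\qquad\int_I\!\int d\,u_t^2\,dxdt\le\Lambda^2.
$$
Then
\begin{equation}\label{L2}
\sup_I\|u\|\le C_1\Lambda.
\end{equation}
If $T'=2L$, then for all $s\ge0$ and $2\le r<\infty$,
\begin{equation}\label{gain}
\ell(\Theta_KU(2L))\ge4\theta s
-C_1\Big(\|\nabla(u(T+1)-sQ)\|+\frac\Lambda L+J_r\sup_I\|g\|_{L^{r'}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Given $L$, we shall choose $\delta\le1/2$ small and then $N$ large.
Constants $C$ without a subscript do not depend on $L,T,\delta,N,r$.
We translate time so that $[T+1,2L]$ becomes $[-h,L+\delta]$, where $h=L-T-1-\delta\in[1/2,L]$.

\emph{Step 1: a Klein--Gordon wave.}
Fix $\psi\in C_0^\infty(\R^n)$ with $\int\nabla Q\cdot\nabla\psi\,dx=1$, and put $y(t)=\cos(t\sqrt{1-\Delta})\psi$.
The functions $y,y_t,\nabla y$ are bounded in $L^2$, and the classical decay estimate
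(see \cite[Chapter VII]{H}) gives
$$
|y|+|y_t|+|\nabla y|\le C_0(1+t)^{-n/2}\qquad(t\ge0).
$$
With $\gamma:=\mu/L$, define for $0\le t\le L$
$$
\Phi(t):=e^{\gamma t/2}\big(y(t)-y(2L-t)-3C_0L^{-n/2}\cos t\big),\qquad\varphi:=\Phi_t.
$$
Both $\Phi$ and $\varphi$ solve
\begin{equation}\label{KG}
\varphi_{tt}-\gamma\varphi_t-\Delta\varphi+(1+\gamma^2/4)\varphi=0.
\end{equation}
Since $\Phi(L)=0$, the equation for $\Phi$ shows that
\begin{equation}\label{end}
\varphi_t(L)-\gamma\varphi(L)=0.
\end{equation}
Also $\varphi(L)=e^{\mu/2}(2y_t(L)+3C_0L^{-n/2})$. Thus we have
\begin{equation}\label{phi}
\begin{gathered}
C^{-1}L^{-n/2}\le\varphi(L,x)\le CL^{-n/2},\\
\|\varphi(t)\|_{L^2(B_K)}\le C,\qquad\|\varphi(t)\|_{L^\infty}\le C(1+t)^{-n/2}.
\end{gathered}
\end{equation}
The function
$$
\Psi:=\int_0^L\varphi\,dt=-\psi+y(2L)+3C_0L^{-n/2}
$$
satisfies $\|\Psi\|_{H^1(B_K)}\le C$ and $-\int\nabla Q\cdot\nabla\Psi\,dx=1+O(L^{-n/2})$.

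Let $w,\rho$ be as in Lemma \ref{corrector}. Since $\Psi$ is continuous and the period of $w$ tends to zero,
$\limsup_{\delta\to0}\int_{B_K}\Psi^2|\nabla w|^2\le\int_{B_K}\Psi^2$.
It follows that $w\Psi\rightharpoonup\Psi$ in $H^1(B_K)$. For $L\ge L_0$ and small $\delta$ we therefore have
\begin{equation}\label{main}
\|\nabla(w\Psi)\|_{L^2(B_K)}\le C,\qquad-\int\nabla Q\cdot\nabla(w\Psi)dx\ge\frac12.
\end{equation}

\emph{Step 2: the profile and the test function.}
On $\overline{B_2}$ the function $Q$ is smooth and positive. By \eqref{phi}, there are a constant $C_2$ independent of $L$
and a smooth function $m(x)\ge1$, constant for large $|x|$, such that
$$
e^{m(x)}\varphi(L,x)=C_2K^{-n/2}Q(x/K)\qquad(x\in B_K).
$$
Put $M:=\delta^{-3/2}$ and define
$$
\begin{array}{lll}
d_0:=N,&\phi:=e^{Nt}w\varphi(0)&(-h\le t<0),\\[2pt]
d_0:=\gamma+M\rho,\qquad&\phi:=w\varphi&(0\le t\le L),\\[2pt]
d_0:=m/\delta,&\phi:=e^{(t-L)m/\delta}\varphi(L)\qquad&(L<t\le L+\delta).
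\end{array}
$$
We take $N,1/\delta\ge\max\{\nu,1\}$. The middle interval starts at the original time $L-\delta\ge L-1/2$, so \eqref{lower} holds.
By \eqref{phi} and interpolation,
\begin{equation}\label{test}
\sup_t\|\phi(t)\|_{L^2(B_K)}\le C,\qquad\int_{-h}^{L+\delta}\|\phi(t)\|_{L^r(B_K)}dt\le CJ_r.
\end{equation}
Once $\delta$ and $N$ are fixed, we smooth $d_0$ to a profile $d$ with $\|d-d_0\|_{L^1L^\infty}\le1/L$.
At the final endpoint we use $\nu/K$ in place of $\nu$. This respects \eqref{lower} because $\nu\ge4\mu$.
Then $u$ solves the equation with damping $d_0$ and source $\tilde g:=g+(d_0-d)u_t$, and
$\iint d_0u_t^2\le2\Lambda^2$.

\emph{Step 3: proof of \eqref{L2}.}
All estimates in this step hold as long as $u$ is defined. On the first interval, the Schwarz inequality gives
\begin{equation}\label{frozen}
\|u(t)-u(-h)\|\le(2L/N)^{1/2}\Lambda.
\end{equation}
On the second interval, put $v:=u-u(0)$. Then
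\begin{equation}\label{holes}
\int\rho v^2dx\le L\iint\rho u_t^2\le2L\delta^{3/2}\Lambda^2.
\end{equation}
By \eqref{poincare}, $\|v\|^2\le(4+4L\delta^{1/2})\Lambda^2\le5\Lambda^2$ for small $\delta$.
On the third interval, $\|u(t)-u(L)\|\le\delta\Lambda$. This proves \eqref{L2}.

\emph{Step 4: proof of \eqref{gain}.}
On each of the three intervals,
\begin{equation}\label{identity}
\frac d{dt}\int u_t\phi\,dx=\int\big(u_t(\phi_t-d_0\phi)-\nabla u\cdot\nabla\phi+\tilde g\phi\big)dx.
\end{equation}
On the first and third intervals $\phi_t=d_0\phi$, and the time integrals of the gradient term are bounded by
$C_{L,\delta}\Lambda/N$ and $C_L\delta\Lambda$.
The initial value of $\int u_t\phi\,dx$ is $O(e^{-N/2}\Lambda)$.
Its jump at $t=L$ is $\int u_t(1-w)\varphi\,dx$, which is bounded by $C_L\delta\Lambda$.

On the second interval we substitute $u=u(0)+v$ and integrate by parts in $t$ and $x$.
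No boundary terms involving $v$ appear, by $v(0)=0$ and \eqref{end}.
Using \eqref{KG} and $\Delta w=\rho-1$, we obtain
\begin{align*}
\Big[\int u_t\phi\,dx\Big]_0^L
={}&\int u(0)\Delta(w\Psi)dx+\iint\tilde g\phi+\frac{\gamma^2}4\iint vw\varphi\\
&+\iint(1-w)\big(2\nabla\cdot(v\nabla\varphi)-v\varphi\big)
+\iint\rho v\varphi-M\iint\rho wu_t\varphi.
\end{align*}
The term with $\gamma^2$ is bounded by $C\Lambda/L$.
By Lemma \ref{corrector} and \eqref{holes}, the first two terms of the second line are bounded by
$C_L\delta\Lambda$ and $C_L\delta^{3/4}\Lambda$. The last term is bounded by
$$
\delta M^{1/2}\Big(\iint M\rho u_t^2\Big)^{1/2}\Big(\int_0^L\!\!\int_{B_K}\rho\varphi^2\Big)^{1/2}
\le C_L\delta^{1/4}\Lambda.
$$
By \eqref{frozen}, replacing $u(0)$ by $u(-h)$ in the first term costs at most $C_{L,\delta}N^{-1/2}\Lambda$.

Now we choose $\delta$ and then $N$ so that all these errors are bounded by $C\Lambda/L$.
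Write $(v_0,v_1)$ for the image of the final state under $\Theta_K$.
The final value of $\int u_t\phi\,dx$ is $C_2\int v_1Q\,dx$. By \eqref{main} and \eqref{test},
$$
C_2\int v_1Q\,dx\ge\frac s2
-C\Big(\|\nabla(u(-h)-sQ)\|+\frac\Lambda L+J_r\sup\|g\|_{L^{r'}}\Big).
$$
Since $\|v_0\|\le C\Lambda/K$ by \eqref{L2}, the inequality \eqref{gain} follows.
\end{proof}

We now fix
$$
\eta:=\frac{\theta^2}{4C_1},
$$
the corresponding $T_0$, and one profile from Lemma \ref{filter} for each $T\ge T_0$. We put $\tau_0:=\tau(T_0)$.
None of these choices depends on $L$.

For $T_0\le T\le L-2$, the profiles of Lemmas \ref{filter} and \ref{expand} join to a profile on $[0,2L]$,
which we call a \emph{block}. A block with $T=T_0$ is called \emph{amplifying}.
The operator $\cT:=\Theta_KS(2L)$ of a block maps $X$ into $X$.
Let $W$ be the image under $\Theta_K$ of the final state of the linear solution which equals $(Q,0)$ at time $T+1$.
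After enlarging $L_0$, the two lemmas give, with $\tau=\tau(T)$,
\begin{equation}\label{rankone}
\|\cT V-\tau\ell(V)W\|_E\le\eta\tau\|V\|_E,\qquad\|W\|_E\le1,\qquad\ell(W)\ge3\theta.
\end{equation}
Consider the cones
$$
\cC:=\{V\in X;\ \ell(V)\ge\theta\|V\|_E\},\qquad\cC':=\{V\in X;\ \ell(V)\ge2\theta\|V\|_E\}.
$$
From the definitions and \eqref{rankone} we have
\begin{gather}
Y\in\cC',\ Y'\in X,\ \|Y'\|_E\le\tfrac14\ell(Y)\quad\Longrightarrow\quad Y+Y'\in\cC,\label{c1}\\
V\in\cC\quad\Longrightarrow\quad
\tfrac52\theta\tau\ell(V)\le\ell(\cT V)\le\|\cT V\|_E\le\tfrac54\tau\ell(V),\label{c2}\\
|\ell(V)|\le\theta\|V\|_E\quad\Longrightarrow\quad\|\cT V\|_E\le2\theta\tau\|V\|_E.\label{c3}
\end{gather}
In particular, $\cT\cC\subset\cC'$.

Any sequence of blocks $d^{(k)}$, $k\ge0$, with parameters $L^{(k)},K^{(k)}$ and operators $\cT_k$, defines a damping.
Put $R_0=2$, $R_{k+1}=K^{(k)}R_k$, $t_k=R_k/2-1$ and
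\begin{equation}\label{glue}
c(t,x):=\frac1{R_k}\,d^{(k)}\Big(\frac{t-t_k}{R_k},\frac x{R_k}\Big)\qquad(t_k\le t\le t_{k+1}).
\end{equation}
Note that $t_{k+1}-t_k=2L^{(k)}R_k$. The function $c$ equals $\nu/R_k$ near $t=t_k$, so it is smooth.
By \eqref{lower}, $c\ge\mu/(1+t)$. If only finitely many different blocks are used, then \eqref{class} holds.

Let $V\in X_R$, and let $k_0$ be such that $R+t_{k_0}\le R_{k_0}$.
Let $u^\varepsilon$ be the solution of \eqref{eq} with data $\varepsilon V$. For $k\ge k_0$ we define elements of $X$ by
$$
Y_k:=\Theta_{R_k}S(t_k)V,\qquad V_k(\varepsilon):=R_k^\sigma\Theta_{R_k}U^\varepsilon(t_k).
$$
Then $Y_{k+1}=\cT_kY_k$. As a reference orbit, we take $Z_0\in X$ with $\ell(Z_0)=\|Z_0\|_E=1$ and put
$$
Z_{k+1}:=\cT_kZ_k,\qquad z_k:=\ell(Z_k).
$$
By \eqref{c2}, $Z_k\in\cC'$ and $z_k>0$.

\begin{lemma}\label{orbit}
For $j<k$ we have $\|\cT_{k-1}\cdots\cT_j\|_{X\to X}\le4z_k/(\theta z_j)$. The subspace
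$$
\cN:=\{V;\ \|S(t_k)V\|_E/z_k\to0\}
$$
is thin. If $V\notin\cN$, then, after replacing $V$ by $-V$ if necessary, there is $C>0$ such that
$Y_k\in\cC'$ and $\ell(Y_k)\ge z_k/C$ for all large $k$.
\end{lemma}

\begin{proof}
Let $Y\in X$, $\|Y\|_E\le1$ and $\tilde Y=\cT_{k-1}\cdots\cT_jY$.
By \eqref{c1}, $Z_j\pm z_jY/4\in\cC$, and hence $Z_k\pm z_j\tilde Y/4\in\cC$.
The norms of these two vectors add up to at most $2z_k/\theta$, which gives the first assertion.

Consequently the operators $S(t_k)/z_k$ are uniformly bounded on $X_R$, so $\cN\cap X_R$ is closed.
For $R\ge2$ it is a proper subspace, since it does not contain $\Theta_2^{-1}Z_0$.

If $|\ell(Y_k)|\le\theta\|Y_k\|_E$ for all $k\ge k_0$, then \eqref{c2} and \eqref{c3} give
$\|Y_k\|_E/z_k\le C(4/5)^k$, so $V\in\cN$.
Thus for $V\notin\cN$ we may assume $Y_j\in\cC'\setminus\{0\}$ for some $j$.
By \eqref{c1}, $Y_j-Z_j/C\in\cC$ for large $C$. Hence $\ell(Y_k-Z_k/C)\ge0$ for all $k\ge j$.
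\end{proof}

We turn to the nonlinear equation on a single block.
In the next two lemmas $p_1\in(1,p_E)$ is fixed and $1<p\le p_1$.
The constants may depend on $p_1$, but not on $p$ or $L$.

\begin{lemma}\label{ignite}
There is $B\ge1$ with the following property. Let $u$ solve \eqref{eq} on $[0,1]$, where the damping is a block
and the data $V\in\cC$ satisfy $\ell(V)^{p-1}\ge B$. Then $E(1)<0$.
\end{lemma}

\begin{proof}
Put $\xi:=\ell(V)\ge1$, $F(t):=\ell_0\int uQ\,dx$ and $G:=F'+(\nu-\lambda)F$.
The solution is supported in $\overline{B_2}$, where the damping equals $\nu$. By H\"older's inequality,
$$
G'+\lambda G=\ell_0\int|u|^pQ\,dx\ge C^{-1}|F|^p,\qquad G(0)=\xi.
$$
Hence $(e^{(\nu-\lambda)t}F)'=e^{(\nu-\lambda)t}G\ge\xi$.
It follows that $|F|\ge\xi/C$ on a subset of $[0,1/2]$ of measure at least $1/4$.
Therefore $G\ge\xi^p/C$ on $[1/2,1]$.

Suppose that $E(1)\ge0$. Since $\|V\|_E\le\xi/\theta$, the identity \eqref{energy} and the Sobolev inequality give
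$\nu\int_0^1\|u_t\|^2dt\le E(0)\le C\xi^{p+1}$.
Together with $|F(0)|\le C\xi$, this yields $\int_0^1G^2dt\le C\xi^{p+1}$.
Thus $\xi^{2p}\le C\xi^{p+1}$, which is false if $B$ is large.
\end{proof}

\begin{lemma}\label{amplify}
There is $L_1=L_1(p_1)$ such that for $L\ge L_1$
$$
\theta\tau_0K^\sigma\ge2,\qquad\xi_*:=\frac{B^{1/(p-1)}}{\theta\tau_0K^\sigma}\le1,
$$
and the amplifying block has the following property.
If $V\in\cC$ and $0<\ell(V)\le\xi_*$, then the solution with data $V$ exists on $[0,2L]$, and
$V':=K^\sigma\Theta_KU(2L)$ satisfies
$$
V'\in\cC,\qquad\ell(V')\ge\theta\tau_0K^\sigma\ell(V).
$$
\end{lemma}

\begin{proof}
We have $\sigma\ge\sigma(p_1)>0$, $\kappa\ge\kappa(p_1)>0$ and $\xi_*^{p-1}\le CL^{-\kappa}$.
This gives the first two inequalities. Put $s:=\tau_0\ell(V)$. Then
$$
\|V\|_E\le\frac{s}{\theta\tau_0},\qquad s^{p-1}\le CL^{-\kappa}.
$$
The profile on $[0,T_0+1]$ does not depend on $L$.
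For large $L$, Proposition \ref{local} (ii) and Lemma \ref{filter} therefore give
\begin{equation}\label{input}
\|U(T_0+1)-s(Q,0)\|_E\le\Big(\frac\eta\theta+CL^{-\kappa}\Big)s\le\frac{\theta s}{2C_1}\le\frac s4.
\end{equation}
By the Poincar\'e inequality in $B_{T_0+2}$, we also have $\|u(T_0+1)\|\le Cs$.

For $t\ge T_0+1$ put
$$
\mathcal{E}(t):=\|U(t)\|_E^2+2\int_{T_0+1}^t\int d\,u_t^2\,dxdt.
$$
As long as $\mathcal{E}\le4s^2$, Lemma \ref{expand} applies with $\Lambda=Cs$.
Then \eqref{L2} and the Sobolev inequality give $\|u\|_{L^{p+1}}\le Cs$. By \eqref{energy} and \eqref{input},
$$
\mathcal{E}(t)\le\frac{25}{16}s^2+Cs^{p+1}\le2s^2.
$$
By continuity, the solution exists up to $t=2L$ and these bounds hold throughout.

We now use \eqref{gain} with $g=|u|^p$ and $r=p+1$.
Since $n(\frac12-\frac1{p+1})=1-\frac\kappa{p+1}$, we have
$$
J_r\sup\|g\|_{L^{r'}}\le CL^{\kappa/(p+1)}s^p\le CL^{-\kappa/2}s.
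$$
Hence, for large $L$,
$$
\ell(\Theta_KU(2L))\ge\Big(4\theta-\frac\theta2-\frac CL-CL^{-\kappa/2}\Big)s\ge2\theta s\ge\theta\|U(2L)\|_E.
$$
Multiplying by $K^\sigma$, we obtain the assertion.
\end{proof}

Thus one amplifying block carries a state with $\ell(V)=\xi_*$ directly into the range of Lemma \ref{ignite}.
We reach this value by varying $\varepsilon$.

\begin{lemma}\label{run}
Let $1<p\le p_1<p_E$, and let the damping \eqref{glue} satisfy the assumption of Lemma \ref{negative}.
Let $k\ge k_0$, and let the blocks numbered $k,\ldots,k+m$ be amplifying with $L\ge L_1(p_1)$.
Suppose that, for all $0<\varepsilon\le\bar\varepsilon$, the solution $u^\varepsilon$ is global and
$V_k(\varepsilon)\in\cC\setminus\{0\}$. Then $\ell(V_k(\bar\varepsilon))\le2^{-m}$.
\end{lemma}

\begin{proof}
By Proposition \ref{local}, $\xi_j(\varepsilon):=\ell(V_j(\varepsilon))$ is continuous on $(0,\bar\varepsilon]$
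and tends to zero as $\varepsilon\to0$.
Let $k\le j\le k+m$, and suppose that $V_j(\varepsilon)\in\cC\setminus\{0\}$ for all these $\varepsilon$.
Let $\xi_*$ be the number attached to the $j$-th block.

If $\xi_j(\varepsilon)=\xi_*$ for some $\varepsilon$, then Lemma \ref{amplify} gives
$V_{j+1}(\varepsilon)\in\cC$ and $\xi_{j+1}(\varepsilon)^{p-1}\ge B$.
By Lemma \ref{ignite} and scaling, the energy of $u^\varepsilon$ becomes negative. This contradicts Lemma \ref{negative}.

By the intermediate value theorem, $\xi_j<\xi_*\le1$ on $(0,\bar\varepsilon]$.
Lemma \ref{amplify} now gives $V_{j+1}(\varepsilon)\in\cC$ and $\xi_{j+1}\ge2\xi_j$.
By induction, $2^m\xi_k\le\xi_{k+m}\le1$.
\end{proof}

We can now prove Theorem \ref{thm1}. Take $p_1=p_*$, write $\sigma_*=\sigma(p_*)$, and fix $L\ge L_1(p_*)$ so large that
$\frac54\tau(L-2)K^{\sigma_*}\le1$. This is possible because $\tau$ decays exponentially.
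We use only two blocks, both with this $L$: the amplifying block, and the block with $T=L-2$, which we call \emph{absorbing}.
Then \eqref{class} holds. Put
$$
A_k:=R_k^\sigma z_k,\qquad A_k^*:=R_k^{\sigma_*}z_k.
$$
These numbers depend only on the blocks numbered less than $k$.
By \eqref{c2}, the ratio $A^*_{k+1}/A^*_k$ lies in $[2,C]$ for the amplifying block and in $[C^{-1},1]$ for the absorbing block.

Let $m_i:=i!$, and call $k$ \emph{special} if $m_i^2\le k\le m_i^2+m_i$ for some $i\ge1$.
We choose the $k$-th block to be amplifying if $k$ is special or $A_k^*<1$, and absorbing otherwise.
If $N(k)$ is the number of special indices less than $k$, induction gives
\begin{equation}\label{Ak}
C^{-1}\le A_k^*\le C^{1+N(k)},\qquad\mbox{where}\quad N(k)=O(\sqrt k),\quad N(m_i^2)=o(m_i).
\end{equation}

Let $p$ satisfy \eqref{range}, and let $V\in X_R$ with $\|V\|_E=1$. From here on, constants may depend on $p$, $R$ and $L$.
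By Proposition \ref{local} (ii) and scaling,
$$
V_{k_0}(\varepsilon)=\varepsilon R_{k_0}^\sigma Y_{k_0}+O(\varepsilon^p),\qquad
V_{j+1}(\varepsilon)=K^\sigma\cT_jV_j(\varepsilon)+O(\|V_j(\varepsilon)\|_E^p),
$$
as long as $\varepsilon$ and $\|V_j(\varepsilon)\|_E$ are small.
Lemma \ref{orbit} then gives $R_k^\sigma\|Y_k\|_E\le CA_k$ and
$$
\|V_k(\varepsilon)-\varepsilon R_k^\sigma Y_k\|_E
\le CA_k\Big(\varepsilon^p+\sum_{j=k_0}^{k-1}\frac{\|V_j(\varepsilon)\|_E^p}{A_j}\Big).
$$
Put $\Sigma_k:=\sum_{j=0}^kA_j^{p-1}$. By induction there is $\eta_0>0$, independent of $k$ and $V$, such that
$\varepsilon^{p-1}\Sigma_k\le\eta_0$ implies that $u^\varepsilon$ exists up to $t_{k+1}$ and
\begin{equation}\label{linearize}
\|V_k(\varepsilon)\|_E\le C\varepsilon A_k,\qquad
\|V_k(\varepsilon)-\varepsilon R_k^\sigma Y_k\|_E\le C(\varepsilon^{p-1}\Sigma_k)\,\varepsilon A_k.
\end{equation}

Suppose first that $p>p_*$. Then $\sigma<\sigma_*$, and by \eqref{Ak} the sequence
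$A_k=R_k^{\sigma-\sigma_*}A_k^*$ decays exponentially.
Hence $\Sigma_k$ is bounded, and $u^\varepsilon$ is global for small $\varepsilon$. For $t_k\le t\le t_{k+1}$ we have
$$
\|U^\varepsilon(t)\|_E\le C\varepsilon z_k\le C\varepsilon R_k^{-\sigma_*}e^{C\sqrt k}.
$$
Since $R_k=2K^k$ is comparable to $1+t$, this proves (i).

Suppose next that $p\le p_*$ and $V\notin\cN$, with the sign chosen as in Lemma \ref{orbit}.
Let $k=m_i^2$ with $i$ large, and define $\bar\varepsilon_i$ by $\bar\varepsilon_i^{\,p-1}\Sigma_k=\eta_1$,
where $\eta_1\le\eta_0$ is small and independent of $i$.
Since $A_j\ge C^{-1}$, we have $\bar\varepsilon_i\to0$.
By Lemma \ref{orbit}, \eqref{linearize} and \eqref{c1}, with $\eta_1$ and $C$ now depending on $V$,
$$
V_k(\varepsilon)\in\cC,\qquad\ell(V_k(\varepsilon))\ge C^{-1}\varepsilon A_k\qquad(0<\varepsilon\le\bar\varepsilon_i).
$$
For $j\le k$ we have $A_j/A_k\le A_j^*/A_k^*\le C^{2+N(k)}$, because $\sigma\ge\sigma_*$. Therefore
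$$
\ell(V_k(\bar\varepsilon_i))\ge C^{-1-N(k)}(k+1)^{-1/(p-1)}=e^{-o(m_i)}>2^{-m_i}
$$
for large $i$. The blocks numbered $k,\ldots,k+m_i$ are amplifying.
By Lemma \ref{run}, $u^\varepsilon$ fails to be global for some $\varepsilon\in(0,\bar\varepsilon_i]$.
This proves (ii), and with it Theorem \ref{thm1}.

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $\omega(t)\le\log(e+t)$.
Take a sequence of amplifying blocks $b_1,b_2,\ldots$ whose parameters $K_1,K_2,\ldots$ tend to infinity.
On an interval where $b_i$ is used in \eqref{glue}, we have $1+t\le K_iR_k$, and hence
$$
(1+t)^{1+j}|\nabla_{t,x}^jc|\le K_i^{1+i}\|b_i\|_{C^i}=:N_i\qquad(j\le i).
$$
We start with $b_1$. We repeat $b_i$ until $\omega(t)\ge N_{i+1}$ for all later times, and then pass to $b_{i+1}$.
For each $j$, the blocks $b_i$ with $i\le j$ occupy a bounded time interval.
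Thus \eqref{class2} holds, and so does the assumption of Lemma \ref{negative}.

Let $\cN$ be as in Lemma \ref{orbit}; it does not depend on $p$.
Let $1<p<p_E$ and $V\notin\cN$, with the sign chosen as in that lemma.
Fix $k$ such that $Y_k\in\cC'\setminus\{0\}$ and $L^{(j)}\ge L_1(p)$ for all $j\ge k$.
By Proposition \ref{local} (ii) and \eqref{c1}, $V_k(\varepsilon)\in\cC\setminus\{0\}$ for all small $\varepsilon>0$.
If $u^\varepsilon$ were global for all $\varepsilon$ in some small interval $(0,\bar\varepsilon]$, then Lemma \ref{run} would give
$0<\ell(V_k(\bar\varepsilon))\le2^{-m}$ for every $m$. This is impossible.
\end{proof}

\begin{remark}
The same argument applies when one amplifying block with $L\ge L_1(p_1)$ is repeated forever.
The equation is then exactly invariant under the dilation $(1+t,x)\mapsto K(1+t,x)$,
and small data blow-up occurs for all $1<p\le p_1$. Here $p_1<p_E$ is arbitrary.
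\end{remark}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) For $p=p_E$ we have $\|u\|_{L^{p+1}}\le C\|\nabla u\|$.
If the data $V$ are small, \eqref{energy} and continuity give $\|U(t)\|_E\le2\|V\|_E$ for $t<T_m$.
By the last assertion of Proposition \ref{local} (ii), the solution can be continued in steps
whose length is bounded below on bounded time intervals. Hence $T_m=\infty$.

(ii) Put $R_k=2\cdot3^k$ and $t_k=R_k/2-1$.
On $[0,1]\times\R^n$, the coefficients $d=R_kc(t_k+R_kt,R_kx)$ satisfy $C^{-1}\le d\le C$ and $|\nabla d|\le C$, uniformly in $k$.
Let $u$ solve the linear equation with damping $d$ and data $V\in X$.
Take $0\le\chi\in C_0^\infty((0,1))$ with integral one. Multiplying the equation by $\chi u$, we get
$$
\int\chi\|\nabla u\|^2dt=\int\chi\|u_t\|^2dt+\iint(\chi'-\chi d)uu_t.
$$
By the Poincar\'e inequality in $B_2$ and the energy identity,
\begin{align*}
\|U(1)\|_E^2\le\int\chi\|U\|_E^2dt&\le C\|V\|_E\Big(\int_0^1\|u_t\|^2dt\Big)^{1/2}\\
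&\le C\|V\|_E\big(\|V\|_E^2-\|U(1)\|_E^2\big)^{1/2}.
\end{align*}
Hence $\|U(1)\|_E\le\vartheta\|V\|_E$ with $\vartheta<1$ independent of $k$.

For the nonlinear problem, define $k_0$ and $V_k$ as in Section 2. By Proposition \ref{local} (ii),
$$
\|V_{k+1}\|_E\le3^\sigma\big(\vartheta\|V_k\|_E+C\|V_k\|_E^p\big)\qquad(k\ge k_0)
$$
as long as $V_k$ is small. Since $\sigma\to0$ as $p\to p_E$, there is $p_0<p_E$ such that $3^\sigma\vartheta<1$ for $p>p_0$.
For such $p$ and small data, $V_k$ stays small for all $k$, and the solution is global.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $c$ be the damping of Theorem \ref{thm2} with $\omega=\log(e+t)$, and let $\bar c$ be the coefficient \eqref{model}.
Since $\alpha+\beta<1$, there is $t_*$ such that $c\le\bar c$ on the set $\{t\ge t_*,\ |x|\le3(1+t)\}$.
Take a smooth cut-off $0\le\chi\le1$ supported in this set and equal to one on $\{t\ge t_*+1,\ |x|\le2(1+t)\}$.
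Then $\tilde c:=\chi c+(1-\chi)\bar c$ is a damping with $0<\tilde c\le\bar c$.

For data in $X_R$ and $t\ge\max\{R,t_*+1\}$, we have $\tilde c=c$ on the support of the solution.
Hence, after enlarging $k_0$, the proofs of Lemmas \ref{negative}, \ref{orbit} and \ref{run} and of Theorem \ref{thm2}
apply to $\tilde c$, once we know that $\cN$ is still a proper subspace.
To see this, take the linear solution for $c$ which corresponds to the orbit $Z_k$.
It is supported in $|x|\le2+t$, so it also solves the equation with $\tilde c$ for $t\ge t_*+1$.
Solving that equation backward to $t=0$ gives compactly supported data outside $\cN$.
Thus $\cN$ is thin, and we may choose $C_0^\infty$ data outside it.
\end{proof}

\end{document}
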